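# A short proof of the Margalit–Spallone recipe for pseudo-Anosovs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Margalit and Spallone showed that certain explicit products of bounding triple maps and handle switches are pseudo-Anosov, and remain so after multiplication by any element of the Torelli group. Their proof rests on a refinement of the Casson–Bleiler criterion and on two results of Steinberg. We replace these inputs by two short arguments with traces. The only substantial theorem used is the Nielsen–Thurston classification.

## 1. The theorem

Let $S$ be a compact connected oriented surface of genus $g\ge1$ with at most one boundary component, and let $\mathcal I(S)$ be its Torelli group. As usual, the Nielsen–Thurston type of a mapping class is defined by treating the boundary as a puncture, and on the torus "pseudo-Anosov" means Anosov.

Fix a standard symplectic basis $x_1,y_1,\dots,x_g,y_g$ of $H_1(S;\mathbb Z)$. Write $T_a$ for the left Dehn twist about any simple closed curve in the class $a$. It acts on homology by $v\mapsto v+\langle v,a\rangle a$. Following [MS], put

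$$
\mathcal B_i=\begin{cases}
T_{x_i+x_{i+1}}^{-1}T_{x_i}T_{x_{i+1}} & i<g,\ i\text{ odd},\\
T_{y_i+y_{i+1}}T_{y_i}^{-1}T_{y_{i+1}}^{-1} & i<g,\ i\text{ even},\\
T_{x_g}^{-1} & i=g\text{ odd},\\
T_{y_g} & i=g\text{ even}.
\end{cases}
$$

Relabel the basis as in [MS, §3.2]: the pair $(e_i,e_{2g+1-i})$ is $(x_i,y_i)$ for odd $i$ and $(y_i,x_i)$ for even $i$. Then $\langle e_j,e_{2g+1-j}\rangle=(-1)^{j+1}$, and all other pairings of basis vectors vanish.

For $1\le i\le g$, a *handle switch* $\mathcal H_i$ is any mapping class that acts by

$$
e_j\mapsto e_{j+1},\qquad e_{j+1}\mapsto -e_j\qquad\text{for } j\in\{i,\,2g-i\} \tag{1}
$$

and fixes the other basis vectors. This is the matrix $W_{i,i+1}$ by which $\mathcal H_i$ acts in [MS, §3.3]. (Its transcription in the introduction of the arXiv version of [MS] has a sign misprint. The appendix treats all choices of signs, including the printed ones.)

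**Theorem** (Margalit–Spallone). *Let $q(x)=x^g+a_{g-1}x^{g-1}+\dots+a_0\in\mathbb Z[x]$ be irreducible, with $|a_{g-1}|>2g$. Write*

$$
P(x)=x^g\,q(x+x^{-1})=x^{2g}+c_1x^{2g-1}+\dots+c_{2g-1}x+1,
\qquad t_i=(-1)^ic_i .
$$

*Let $f$ be the product of $\mathcal B_1^{t_1}\mathcal H_1,\dots,\mathcal B_g^{t_g}\mathcal H_g$ in any order. Then every element of $f\,\mathcal I(S)$ is pseudo-Anosov.*

This is the most general form of the theorem, stated at the end of [MS, §3]. The form in the introduction of [MS] is the case in which $q$ is an Eisenstein polynomial and the factors are in increasing order.

## 2. The known proof, and what is new

The simplest earlier proof that I know is the one in [MS]. It has two parts.

The algebraic part shows that $f$ has characteristic polynomial $P$. It quotes from Steinberg [St, §7.4, §7.8] a factorization of the companion matrix and the fact that reordering the factors preserves the conjugacy class. Fiedler [Fi] proved a closely related result.

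The topological part uses the criterion of Casson and Bleiler [CB, Lemma 5.1], with refinements that [MS] credits to Bestvina and to Silver and Williams; see also [FM, Theorem 14.5]. The criterion says that a mapping class is pseudo-Anosov if its characteristic polynomial is symplectically irreducible, is not cyclotomic, and is not a polynomial in $x^k$ for any $k>1$. Three further lemmas check these conditions for $P$. Koberda and Michalak [KM] recently completed the criterion to a characterization of the polynomials realized only by pseudo-Anosov classes. They use the criterion as an input, and their §4.1 gives a detailed account of its reducible case.

Only the proof is new here. It simplifies both parts.

* **The characteristic polynomial is read off directly, for all orders at once** (Lemma 1). Each coefficient is a trace with at most one nonzero diagonal entry. No companion matrix, conjugacy theorem or induction is needed.
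* **The criterion and its three conditions are bypassed** (Lemma 2). One observation about $A+A^{-1}$, where $A$ is the action on homology, replaces the factorization theory of symplectic polynomials and the discussion of cyclotomic polynomials. The trace of $A$ replaces the analysis of orbits of subsurfaces and the block-cyclic determinant. The argument also covers genus one and the bordered case, whereas the refined criterion in [MS] is stated for closed surfaces of genus at least two.

Some ideas are inherited. Cutting along a reduction system and examining homology is the idea of Casson and Bleiler. A nonzero trace is used in [MS] and [Ri] to check their third condition, while we apply it to the cut surface itself. The statement of Lemma 1 is known from [St], and its proof below is an elementary counterpart of Steinberg's weight-space calculations with fundamental characters.

We use the Nielsen–Thurston classification in the following form [FM, Chapter 13]: *a mapping class that is not pseudo-Anosov is periodic, or has a representative that permutes a nonempty finite set of disjoint essential simple closed curves.* A curve is essential if it neither bounds a disc nor is parallel to the boundary.

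## 3. The proof

**Lemma 1.** *For $1\le j<n$, let $Y_j$ be the $n\times n$ identity matrix with the block in rows and columns $j,j+1$ replaced by*

$$
\begin{pmatrix}\tau_j&-s_j\\ s_j&0\end{pmatrix},\qquad \tau_j\in\mathbb Z,\quad s_j=\pm1 .
$$

*If $M$ is the product of $Y_1,\dots,Y_{n-1}$ in any order, then*

$$
\det(x-M)=x^n+\sum_{k=1}^{n-1}(-1)^k\tau_k\,x^{n-k}+(-1)^n .
$$

*Proof.* We have $\det M=1$, and the coefficient of $x^{n-k}$ is $(-1)^k\operatorname{tr}\Lambda^kM$. Fix $1\le k<n$, and use the basis $e_I=e_{i_1}\wedge\dots\wedge e_{i_k}$ of $\Lambda^k\mathbb Q^n$, where $I=\{i_1<\dots<i_k\}$. Writing $I'$ for $I$ with $j$ and $j+1$ interchanged, we have

$$
Y_je_I=\begin{cases}
e_I & \text{if } I \text{ contains both or neither of } j,\ j+1,\\
\tau_je_I+s_je_{I'} & \text{if } j\in I,\ j+1\notin I,\\
-s_je_{I'} & \text{if } j\notin I,\ j+1\in I.
\end{cases}
$$

Expand $Me_I$ one factor at a time. If $Y_j$ changes the index set of a term, it changes the number of indices that are at most $j$. No other factor can change that number, so the term never returns to $e_I$.

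Hence the coefficient of $e_I$ in $Me_I$ is the product over $j$ of the coefficients of $e_I$ in $Y_je_I$. By the third case, this product is zero unless $I=\{1,\dots,k\}$. For that set it is $\tau_k$. Thus $\operatorname{tr}\Lambda^kM=\tau_k$. ∎

**Lemma 2.** *Let $q$ and $P$ be as in the Theorem. If the action $A$ of a mapping class $h$ on $H=H_1(S;\mathbb Q)$ has characteristic polynomial $P$, then $h$ is pseudo-Anosov.*

*Proof.* Let $W\subseteq H$ be any nonzero $A$-invariant subspace. The eigenvalues of $A+A^{-1}$ on $W$ are the numbers $\lambda+\lambda^{-1}$, where $\lambda$ is an eigenvalue of $A|_W$. These numbers are roots of $q$. The characteristic polynomial of $(A+A^{-1})|_W$ is rational and $q$ is irreducible, so $q$ divides it. Therefore *each of the $g$ distinct roots of $q$ equals $\lambda+\lambda^{-1}$ for some eigenvalue $\lambda$ of $A|_W$.* This has two consequences.

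**(a)** *$A|_W$ has infinite order.* Otherwise all roots of $q$ lie in $[-2,2]$, and summing them gives $|a_{g-1}|\le2g$. In particular $\ker(A-1)=\ker(A+1)=0$.

**(b)** *If the intersection form is nondegenerate on $W$, then $W=H$.* Indeed, $A|_W$ is then symplectic, so its eigenvalues are closed under inversion. Each root of $q$ thus accounts for two eigenvalues $\lambda\ne\lambda^{-1}$, and $\dim W\ge 2g$.

Suppose that $h$ is not pseudo-Anosov. By (a) it is not periodic, so a representative permutes a nonempty finite set of disjoint essential curves. The map $A$ permutes their homology classes up to sign, so it has finite order on their span. By (a) the span is zero. Hence all the curves separate.

Cut $S$ along the curves into pieces $S_1,\dots,S_m$, and let $V_r$ be the image of $H_1(S_r;\mathbb Q)$ in $H$. Since the curves separate, the boundary curves of the pieces are null-homologous in $S$, and the handles of the pieces together give a symplectic basis of $H$. So

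$$
H=V_1\oplus\dots\oplus V_m,
$$

where $V_r$ is nondegenerate of dimension $2\operatorname{genus}(S_r)$. No $V_r$ is all of $H$: as $S$ has at most one boundary component, an essential separating curve has positive genus on both sides.

The map $A$ permutes these summands, and by (b) it preserves no nonzero one. All its diagonal blocks therefore vanish, and $\operatorname{tr}A=0$. But $P(x)=x^{2g}+a_{g-1}x^{2g-1}+\cdots$, so $\operatorname{tr}A=-a_{g-1}\neq0$. This is a contradiction. ∎

*Proof of the Theorem.* For $i<g$, the twists in $\mathcal B_i$ are about the pairwise orthogonal classes $e_i$, $e_{2g-i}$ and $e_i+e_{2g-i}$. For $i=g$, the twist is about $e_g$. In both cases the twist formula gives

$$
\mathcal B_i\,v=v+(-1)^i\sum_{j\in\{i,\,2g-i\}}\langle v,e_{2g-j}\rangle\,e_j ,
$$

where the sum has a single term if $i=g$. The only basis vector that pairs nontrivially with $e_{2g-j}$ is $e_{j+1}$, and $\langle e_{j+1},e_{2g-j}\rangle=(-1)^j=(-1)^i$. So $\mathcal B_i$ sends $e_{j+1}$ to $e_{j+1}+e_j$ for $j\in\{i,2g-i\}$ and fixes the other basis vectors.

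By (1), $\mathcal B_i^{t_i}\mathcal H_i$ therefore acts on each of these pairs $(e_j,e_{j+1})$ by

$$
\begin{pmatrix}1&t_i\\0&1\end{pmatrix}
\begin{pmatrix}0&-1\\1&0\end{pmatrix}
=\begin{pmatrix}t_i&-1\\1&0\end{pmatrix},
$$

and it fixes the other basis vectors. Since $P$ is palindromic, $t_{2g-i}=t_i$. In the notation of Lemma 1, with $n=2g$, $\tau_j=t_j$ and $s_j=1$, this action is $Y_iY_{2g-i}$ for $i<g$ and $Y_g$ for $i=g$.

Thus every $h\in f\,\mathcal I(S)$ acts on homology by the product of $Y_1,\dots,Y_{2g-1}$ in some order. By Lemma 1 its characteristic polynomial is $P$, and by Lemma 2 it is pseudo-Anosov. ∎

## Appendix. Other signs

This appendix is not needed for the proof above.

Say that a handle switch has *sign* $s_i=\pm1$ if it acts as in (1) with both right-hand sides multiplied by $s_i$. The blocks of $\mathcal B_i^{u}\mathcal H_i$ are then

$$
\begin{pmatrix}s_iu&-s_i\\ s_i&0\end{pmatrix},
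$$

which Lemma 1 allows. So the same proof shows that *the Theorem holds for handle switches of arbitrary signs, with the factors $\mathcal B_i^{s_it_i}\mathcal H_i$.*

The introduction of the arXiv version of [MS] prints the same formula,

$$
(x_i,y_i,x_{i+1},y_{i+1})\mapsto(-y_{i+1},x_{i+1},-y_i,x_i),
$$

in its two separate cases "$i<g$, $i$ odd" and "$i<g$, $i$ even". Put $\varepsilon_i=-1$ for even $i<g$ and $\varepsilon_i=1$ otherwise. Read as row operations, as in [MS, §3], the printed handle switches have signs $s_i=\varepsilon_i$. Negating the right-hand side in the even case $i<g$ restores (1). Read as maps of basis vectors, they have signs $s_i=-\varepsilon_i$. The preceding paragraph covers both readings.

The signs must be matched with the exponents in this way. If one keeps the exponents $t_i$, Lemma 1 gives the palindromic polynomial with coefficients $s_ic_i$ for $i\le g$, and the conclusion can fail under either reading.

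* For $s_i=\varepsilon_i$, take $q=x^4+9x^3-39x+6$, which is Eisenstein at $3$. Then $(c_1,\dots,c_4)=(9,4,-12,12)$. The value of the resulting polynomial at $1$ is $2(1+9-4-12)+12=0$.
* For $s_i=-\varepsilon_i$, take $q=x^2+5x+10$, which is Eisenstein at $5$. The resulting polynomial is $x^4-5x^3-12x^2-5x+1$, which vanishes at $-1$.

In each case, on the closed surface, $f$ fixes a primitive homology class up to sign. This class is represented by a nonseparating curve [FM, Proposition 6.2]. Homologous oriented nonseparating curves are equivalent under $\mathcal I(S)$ by Johnson [Jo], so $\mathcal I(S)f=f\,\mathcal I(S)$ contains a reducible element.
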